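\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fO}{\mathcal O}
\newcommand{\fT}{\mathcal T}
\newcommand{\her}{\mathrm{her}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Tensor products of C*-algebras without quasitraces]
{Tensor products of three C*-algebras without quasitraces are properly infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$, $B$, $C$ be unital $C^*$-algebras such that $A$ has no finite dimensional representations and $B$ and $C$ have no quasitraces. We prove that $A\otimes B\otimes C$ is properly infinite and $K_1$-injective, and that every full element $x$ in it satisfies $sxt=1$ for some $s$ and $t$. No simplicity, exactness or regularity is assumed. An example shows that the last conclusion fails if only one of the factors is without quasitraces. A version for non-full elements gives strong pure infiniteness of threefold tensor products, and $\fO_\infty$-stability in the separable nuclear case. These results are non-simple counterparts of Kirchberg's theorem on tensor products of simple $C^*$-algebras.
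\end{abstract}

\maketitle

\section{Introduction}
Let $B$ be a unital $C^*$-algebra. Each of the following conditions implies the one before it:
\begin{itemize}
\item[($i$)] $B$ has no tracial state,
\item[($ii$)] $B$ has no quasitrace (by which we mean a normalized 2-quasitrace),
\item[($iii$)] $B$ is properly infinite, i.e.~it contains two isometries with orthogonal ranges,
\item[($iv$)] $B$ is properly infinite, and for every full $x\in B$ there are $s,t\in B$ with $sxt=1$.
\end{itemize}
Here an element is full if it lies in no proper ideal. For simple $B$, condition $(iv)$ says that $B$ is purely infinite. Condition $(ii)$ holds if and only if $M_n(B)$ is properly infinite for some $n$ (see Theorem 1.7 in \cite{BR}). Haagerup proved in \cite{H} that $(i)$ implies $(ii)$ for exact $B$, and OpenAI recently showed that this fails in general (\cite{O1}, see also \cite{BR}). By R\o rdam's examples \cite{R2}, neither of the implications $(ii)\Rightarrow(iii)$ and $(iii)\Rightarrow(iv)$ holds, even for simple nuclear $C^*$-algebras.

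Tensor products can close these gaps. If $B$ satisfies $(i)$, then $B\otimes C_r^*(\F_\infty)$ satisfies $(iii)$ (see \cite{H} and Theorem 1.13 in \cite{BR}). Kirchberg proved that $A\otimes B$ satisfies $(iv)$ if $A$ and $B$ are simple, unital and infinite dimensional and $B$ satisfies $(ii)$ (Theorem 4.1.10 in \cite{R1}). His proof uses that $A$ contains many orthogonal, equivalent, full positive elements, which is automatic for simple algebras. For non-simple algebras the known results assume that one factor is already regular, for instance $\mathcal Z$-stable \cite{R3} or strongly purely infinite \cite{KS}, or they use an unbounded number of factors. The strongest result of the second kind is OpenAI's theorem \cite{O3} that the infinite minimal tensor power of a separable unital $C^*$-algebra without characters is $\mathcal Z$-stable. For recent results on two simple factors, see \cite{Fu}.

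Our main result is that three factors always suffice. If $A$ is unital and has no finite dimensional representations, and $B$ and $C$ satisfy $(ii)$, then both the minimal and the maximal tensor product of $A$, $B$ and $C$ satisfy $(iv)$ and are $K_1$-injective (Theorem \ref{t:unital}). The sizes of the matrix algebras over $B$ and $C$ that are properly infinite play no role. By Haagerup's theorem, this applies to any three unital exact $C^*$-algebras without tracial states. The factor $C$ can neither be omitted nor be replaced by further algebras without finite dimensional representations (Theorem \ref{t:example}).

The same method treats elements which are not full. Under local forms of the hypotheses, and with exactness to control the ideals, two factors give the Global Glimm Property (Theorem \ref{t:glimm}) and three give strong pure infiniteness (Theorem \ref{t:spi}). This may be compared with \cite{O2}, where an exact $C^*$-algebra is shown to be strongly purely infinite if a fixed amplification of every positive element is properly infinite. In our hypothesis the amplification may depend on the element.

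The proof rests on the familiar fact that a product vector is almost orthogonal to a highly entangled vector (cf.~\cite{HH}). We construct elements of $A\otimes B$ which are uniformly large in the relevant quotients and small in all product states. They allow us to shrink finitely many hereditary subalgebras to almost orthogonal ones which still generate prescribed ideals. The slice lemma, and the use of the last factor to absorb multiplicities, come from Kirchberg's proof. The passage from elementary tensors to general elements follows the idea of filling families in \cite{KS}.

Two questions are not settled here. We do not know whether $A$ can be omitted, i.e.~whether $B\otimes C$ already satisfies $(iii)$. Nor do we decide the question of Kirchberg and R\o rdam \cite{KR2} whether weak pure infiniteness implies pure infiniteness without exactness.

\section{$C^*$-algebras without finite dimensional representations}

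We write $\her(a)=\overline{aAa}$ for $a\in A_+$, and $I(S)$ for the closed two-sided ideal generated by a set $S$. Cuntz subequivalence is denoted by $\precsim$, and $a\otimes 1_m$ is the direct sum of $m$ copies of $a$. For $\delta>0$, let $f_\delta$ be the continuous function which is $0$ on $[0,\delta/2]$, affine on $[\delta/2,\delta]$ and $1$ on $[\delta,\infty)$. We say that $a'\ge0$ is \emph{subordinate} to $a$ if $a'\in\her((a-\delta)_+)$ for some $\delta>0$. The following facts about positive elements are standard (cf.~Section 2 of \cite{KR1}).
\begin{itemize}
\item[(C1)] If $\|a-b\|<\delta$, then $(a-\delta)_+\precsim b$.
\item[(C2)] If $a'$ is subordinate to $a$ and $a\precsim b$, then $a'=z^*bz$ for some $z$.
\item[(C3)] If $a'$ is subordinate to $a$ and $a\in I(S)$ with $S\subset A_+$, then $a'$ is a finite sum $\sum_j y_j^*s_jy_j$ with $s_j\in S$ and $y_j\in A$.
\end{itemize}
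A $C^*$-algebra is \emph{nowhere scattered} if none of its hereditary subalgebras has a non-zero finite dimensional representation (cf.~\cite{TV1}). Equivalently, no irreducible representation has a non-zero compact operator in its range.

The first lemma goes back to Glimm.

\begin{lem}\label{l:cone}
Let $\pi$ be an infinite dimensional irreducible representation of $A$, and let $N\in\N$. Then there are $c\in A_+$ and contractions $z_1,\ldots,z_N\in A$ such that
$$\pi(c)\ne0,\qquad z_p^*z_pc=c,\qquad z_p^*z_q=0\quad(p\ne q).$$
\end{lem}
\begin{proof}
Fix an $N$-dimensional subspace $H_0$ of $H_\pi$. By Kadison's transitivity theorem, restriction to $H_0$ maps the $C^*$-algebra $\{x\in A\mid H_0\text{ reduces }\pi(x)\}$ onto $M_N(\C)$. The cone $C_0((0,1],M_N(\C))$ is projective \cite{L}, so evaluation at $1$ lifts to a $*$-homomorphism $\Phi$ of the cone into this algebra. Take $z_p=\Phi(f_{1/2}\otimes e_{p1})$ and $c=\Phi(f_1\otimes e_{11})$.
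\end{proof}

The next lemma is patterned on Lemma 2.1 in \cite{H}, which characterizes the absence of tracial states.

\begin{lem}\label{l:flat}
Suppose that $A$ has no non-zero finite dimensional representation. Let $a\in A_+$ be a contraction which is subordinate to some element of $A_+$, and let $\eta>0$. Then there are $x_1,\ldots,x_m\in A$ such that
$$\sum_{k=1}^m x_k^*x_k=a\qquad\text{and}\qquad\Big\|\sum_{k=1}^m\lambda_kx_k\Big\|\le\eta\|\lambda\|_2,\quad\lambda\in\C^m.$$
\end{lem}
\begin{proof}
Let $N\ge\eta^{-2}$. The elements $c$ obtained from Lemma \ref{l:cone}, as $\pi$ varies, generate $A$ as a closed ideal. By (C3), $a=\sum_jy_j^*c_jy_j$ for finitely many such elements $c_j$. Let $z_{jp}$ be the corresponding contractions, and put
$$x_{jp}=N^{-1/2}z_{jp}c_j^{1/2}y_j.$$
Then $\sum_{j,p}x_{jp}^*x_{jp}=a$. For a unit vector $\xi$ in a faithful representation,
$$\Big\|\sum_{j,p}\lambda_{jp}x_{jp}\xi\Big\|\le N^{-1/2}\sum_j\Big(\sum_p|\lambda_{jp}|^2\Big)^{1/2}\|c_j^{1/2}y_j\xi\|\le N^{-1/2}\|\lambda\|_2\langle a\xi,\xi\rangle^{1/2}.\qedhere$$
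\end{proof}

We now introduce the local form of condition $(ii)$.

\begin{defn}\label{d:I}
A $C^*$-algebra $B$ \emph{satisfies} (I) if for all $b\in B_+$ and $\varepsilon>0$ there is an $n\in\N$ such that
$$(b-\varepsilon)_+\otimes1_m\precsim b\otimes1_n\qquad\text{for all }m\in\N.$$
\end{defn}

\begin{rem}\label{r:I}
($a$) By counting ranks in irreducible representations, one sees that (I) implies that $B$ is nowhere scattered. Weakly purely infinite $C^*$-algebras satisfy (I). So does every simple $C^*$-algebra whose stabilization contains an infinite projection.

($b$) Suppose that $B$ is traceless, i.e.~its lower semicontinuous 2-quasitraces take only the values $0$ and $\infty$, and that $\mathrm{Prim}(B)$ is Hausdorff. Then $B$ satisfies (I). Indeed, let $B_K$ be the quotient corresponding to the compact set $K=\{P\mid\|b+P\|\ge\varepsilon/2\}$, and put $b_0=(b-\varepsilon/8)_+$ and $b_1=(b-\varepsilon/4)_+$. In $B_K$ the element $b_1$ is full, so $b_0\precsim b_1\otimes1_M$ for some $M$. Repeated use of Proposition 5.7 in \cite{KR1} gives $k$ with $b_1\otimes1_{2Mk}\precsim b_0\otimes1_k$. Thus $b_1\otimes1_{Mk}$ is properly infinite over $B_K$, and the subequivalences in Definition \ref{d:I} hold there with $n=Mk$. To get them in $B$, lift the implementing matrices and multiply by the central multiplier $P\mapsto f_\varepsilon(\|b+P\|)$.
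\end{rem}

\begin{lem}\label{l:slots}
Let $b\in B_+$ and $\delta>0$. Suppose either that $B$ satisfies {\rm(I)}, or that $B$ is unital without quasitraces and $b=1$. Then there is an $n\in\N$ such that for every $m\in\N$ there are $v_{ik}\in B$, $1\le i\le n$, $1\le k\le m$, with
$$f_\delta(b)v_{ik}=v_{ik},\qquad\sum_{i=1}^nv_{ik}^*v_{ik'}=\delta_{kk'}f_{8\delta}(b).$$
\end{lem}
\begin{proof}
In both cases there is an $n$ with $(b-2\delta)_+\otimes1_m\precsim(b-\delta)_+\otimes1_n$ for all $m$. By (C2), $f_{8\delta}(b)\otimes1_m=z^*((b-\delta)_+\otimes1_n)z$ for some $z\in M_{n,m}(B)$. Put $v_{ik}=(b-\delta)_+^{1/2}z_{ik}$.
\end{proof}

\section{Product representations}

The symbol $\otimes$ between $C^*$-algebras denotes the minimal tensor product. In this section $D=A\otimes_\alpha B$ is the completion of the algebraic tensor product $A\odot B$ in an arbitrary $C^*$-norm. A \emph{product representation} of $D$ is a representation $\sigma=\pi\otimes\rho$, where $\pi$ and $\rho$ are irreducible representations of $A$ and $B$. A \emph{product vector} for $\sigma$ is a unit vector of the form $\xi_1\otimes\xi_2$.

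The first lemma is Kirchberg's slice lemma (cf.~Lemma 4.1.9 in \cite{R1} and Lemma 2.15 in \cite{BK}). We prove the version that we use.

\begin{lem}\label{l:slice}
Let $d\in D_+$.
\begin{itemize}
\item[(1)] Let $\phi$ be a pure state on $A$, let $b_0=(\phi\otimes\id)(d)$, and let $\delta>0$. Then there are $a\in A_+$ and $z\in D$ with $\phi(a)>0$ and $z^*dz=a\otimes(b_0-\delta)_+$.
\item[(2)] If $\sigma$ is a product representation and $\sigma(d)\ne0$, then there are $a\in A_+$, $b\in B_+$ and $z\in D$ with $z^*dz=a\otimes b$ and $\sigma(a\otimes b)\ne0$.
\end{itemize}
\end{lem}
\begin{proof}
(1) By excision (Theorem 1.4.10 in \cite{BO}) and the density of $A\odot B$, there is a positive contraction $e\in A$ with $\phi(e)=1$ and
$$\|(e\otimes1)d(e\otimes1)-e^2\otimes b_0\|<\delta/4.$$
Hence $(e^2\otimes b_0-\delta/4)_+\precsim d$. With $a=(e^2-\frac12)_+$, the element $a\otimes(b_0-\delta)_+$ is subordinate to $(e^2\otimes b_0-\delta/4)_+$, so (C2) applies.

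(2) Choose a product vector $\xi_1\otimes\xi_2$ outside the kernel of $\sigma(d)$. Apply (1) to the vector state given by $\xi_1$, with $\delta$ small.
\end{proof}

\begin{lem}\label{l:ideals}
\mbox{}
\begin{itemize}
\item[(1)] Every proper closed ideal of $D$ is annihilated by a product representation.
\item[(2)] If $A$ or $B$ is exact, then every closed ideal of $A\otimes B$ is an intersection of kernels of product representations.
\end{itemize}
\end{lem}
\begin{proof}
Let $\theta$ be an irreducible representation of $D$. Its restrictions to $A$ and $B$ are commuting factor representations, with kernels $P$ and $Q$, say. Hence $(A/P)\odot(B/Q)$ is mapped injectively into $\theta(D)$. By minimality of the spatial norm, $\ker\theta$ is contained in the kernel $J$ of $D\to(A/P)\otimes(B/Q)$. The ideal $J$ is proper and is an intersection of kernels of product representations, which proves (1).

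In the situation of (2), $J$ is the closed span of the elementary tensors it contains, by Kirchberg's theorem on ideals in tensor products (Corollary 9.4.6 in \cite{BO}). If $a\otimes b\in J$, then $a\in P$ or $b\in Q$. Thus $J=\ker\theta$, and (2) follows.
\end{proof}

For $t\in D$ put
$$\nu(t)=\sup\{\|\sigma(t)^*\xi\|\mid\sigma\text{ a product representation, }\xi\text{ a product vector}\}.$$
This is a seminorm, $\nu(t)\le\|t\|$, and $\nu((a\otimes b)t)\le\|a\|\|b\|\nu(t)$. Approximating by elements of $A\odot B$, we get for each fixed $y\in D$ that
\begin{equation}\label{e:null}
\lim_{\eta\to0}\ \sup\{\nu(yt)\mid\|t\|\le1,\ \nu(t)\le\eta\}=0.
\end{equation}

From here on we work under one of the following two hypotheses.
\begin{itemize}
\item[(U)] $A$ and $B$ are unital, $A$ has no finite dimensional representations, $B$ has no quasitraces, and $D=A\otimes_\alpha B$ for some $C^*$-norm $\alpha$.
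\item[(N)] $A$ is nowhere scattered, $B$ satisfies (I), one of the two is exact, and $D=A\otimes B$.
\end{itemize}
In case (U) every simple quotient of $D$ is unital and infinite dimensional, so its irreducible representations contain no non-zero compact operators.

The point of the next lemma is that $n$ does not depend on $\eta$.

\begin{lem}\label{l:entangle}
Assume {\rm(N)} and let $a\in A_+$, $b\in B_+$, $\delta>0$, or assume {\rm(U)} and let $a=1$, $b=1$, $\delta=\frac18$. Put
\begin{equation}\label{e:ue}
u=f_\delta(a)\otimes f_\delta(b),\qquad e=f_{8\delta}(a)\otimes f_{8\delta}(b).
\end{equation}
Then there is an $n\in\N$ such that for every $\eta>0$ there are $t_1,\ldots,t_n\in D$ with
$$ut_i=t_i,\qquad\sum_{i=1}^nt_i^*t_i=e,\qquad\nu(t_i)\le\eta.$$
\end{lem}
\begin{proof}
Let $n$ be given by Lemma \ref{l:slots}. Apply Lemma \ref{l:flat} to the element $f_{8\delta}(a)$ of $\her((a-\delta)_+)$ to get $x_1,\ldots,x_m$. For this $m$, choose $v_{ik}$ as in Lemma \ref{l:slots}, and put
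$$t_i=\sum_{k=1}^mx_k\otimes v_{ik}.$$
The two identities are immediate. The matrix $(v_{ik})$ is a contraction, and hence so is each of its rows. Let $\xi_1\otimes\xi_2$ be a product vector for $\pi\otimes\rho$, and let $(\zeta_\mu)$ be an orthonormal basis of $H_\rho$. Suppressing $\pi$ and $\rho$, we get
$$\|t_i^*(\xi_1\otimes\xi_2)\|^2=\sum_\mu\Big\|\sum_k\langle v_{ik}^*\xi_2,\zeta_\mu\rangle x_k^*\xi_1\Big\|^2\le\eta^2\sum_k\|v_{ik}^*\xi_2\|^2\le\eta^2.\qedhere$$
\end{proof}

\section{Separation of hereditary subalgebras}

Support projections are taken in $D^{**}$.

\begin{lem}\label{l:cut}
Let $d,Q\in D_+$ and $\delta>0$. Then there is $d'\in\her(d)_+$ with support projection $p$ such that
\begin{itemize}
\item[(1)] $pQp\le\delta p$,
\item[(2)] $\sigma(d')\ne0$ for every representation $\sigma$ for which the closed range of $\sigma(d)$ contains a vector $\zeta$ with $\langle\sigma(Q)\zeta,\zeta\rangle<\delta\|\zeta\|^2$.
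\end{itemize}
\end{lem}
\begin{proof}
Put $h=d^{1/2}(\delta-Q)d^{1/2}$ and $d'=d^{1/2}h_+d^{1/2}$. The quadratic form of $\delta-Q$ is non-negative on the range of $d^{1/2}h_+^{1/2}$, which is dense in the range of $p$. This gives (1). If $\sigma(d')=0$, then $\sigma(h_+)=0$, because $h_+\in\her(d)$. Then $\sigma(h)\le0$, and there is no vector as in (2).
\end{proof}

\begin{pro}\label{p:sep}
Assume {\rm(U)} or {\rm(N)}. Let $d_1,\ldots,d_L\in D_+$, let $F\subset D$ and $G\subset D_+$ be finite sets, and let $\varepsilon,\gamma>0$. In case {\rm(U)}, assume that $G$ consists of scalars. Then there are $d_l'\in\her(d_l)_+$, with support projections $p_l$, such that
\begin{itemize}
\item[(1)] $\|p_lxp_{l'}\|\le\varepsilon$ for $x\in F$ and $l\ne l'$,
\item[(2)] if $g\in G$, $S\subset\{1,\ldots,L\}$ and $g\in I(d_l\mid l\in S)$, then $(g-\gamma)_+\in I(d_l'\mid l\in S)$.
\end{itemize}
\end{pro}
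\begin{proof}
We may assume that $F=F^*$ and $0\notin G$. It is enough to obtain (2) together with (1) for $l=1$. Indeed, we can then treat $l=1,\ldots,L$ in turn, each time with $\gamma/L$ in place of $\gamma$ and with the elements of $G$ cut down accordingly. The support projections decrease in this process, so the estimates already obtained are preserved.

\emph{Step 1. Data which do not depend on $\eta$.}
Let $(g,S)$ be a pair as in (2), and put $I_S=I(d_l\mid l\in S)$. In case (N), Lemmas \ref{l:slice} and \ref{l:ideals} show that $I(g)$ is generated by the positive elementary tensors $a\otimes b$ which it contains. Form $u$ and $e$ as in \eqref{e:ue} from these tensors, for all $\delta>0$. The elements $(e-\frac12)_+$ generate $I(g)$, so $(g-\gamma)_+$ lies in the ideal generated by finitely many of them. In case (U) we have $I_S=D$, and we take $u=e=1$.

Doing this for all pairs $(g,S)$, we get a finite list of triples $(S,u,e)$, in each of which $u$ is subordinate to an element of $I_S$. By Lemma \ref{l:ideals}, (2) will follow if for each triple and each product representation $\sigma$,
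\begin{equation}\label{e:goal}
\|\sigma(e)\|>\tfrac12\quad\Longrightarrow\quad\sigma(d_l')\ne0\text{ for some }l\in S.
\end{equation}

Consider the elements $z\in\overline{d_lD}$, $l\in S$, for which $z^*z$ is a tensor product of two positive elements. By Lemma \ref{l:slice}(2), a product representation which annihilates all of them annihilates $I_S$. So the elements $z^*z$ generate $I_S$, by Lemma \ref{l:ideals}. Hence (C3) gives, for each triple,
$$u=\sum_jy_j^*z_j^*z_jy_j,\qquad z_j\in\overline{d_{l(j)}D},\quad l(j)\in S,$$
with each $z_j$ of this kind. We use disjoint index sets for different triples and call their union $J$, which we may assume non-empty. Choose $R>\max_j\|y_j\|$. Let $n$ be an integer for which Lemma \ref{l:entangle} holds for all the triples (some $t_i$ may be zero), and put
$$\kappa=\frac1{2n|J|}.$$

\emph{Step 2. The construction.}
Let $\eta>0$, and choose $t_1,\ldots,t_n$ for each triple by Lemma \ref{l:entangle}. For $j\in J$ put $w_{ji}=z_jy_jt_i$, using the $t_i$ of the triple to which $j$ belongs. Summing over the indices $j$ of one triple, we have
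\begin{equation}\label{e:sum}
\sum_{j,i}w_{ji}^*w_{ji}=\sum_it_i^*ut_i=e.
\end{equation}
For $l\ge2$ put
$$q_l=\sum_{l(j)=l}\ \sum_{i=1}^nw_{ji}w_{ji}^*\in\her(d_l),\qquad d_l'=(q_l-\kappa)_+,$$
and let
$$Q=\sum_{l\ge2}\sum_{x\in F}xq_lx^*.$$
For a product vector $\xi$ and $j\in J$, the number $\langle\sigma(z_j^*Qz_j)\xi,\xi\rangle$ is at most a sum of $n|J||F|$ terms of the form $\nu(z_j^*xz_{j'}y_{j'}t_i)^2$. The elements $z_j^*xz_{j'}y_{j'}$ were fixed before $\eta$. So by \eqref{e:null} we can choose $\eta$ so small that
\begin{equation}\label{e:small}
\langle\sigma(z_j^*Qz_j)\xi,\xi\rangle<\varepsilon^2\kappa^2R^{-2}
\end{equation}
for all $j\in J$, all product representations $\sigma$ and all product vectors $\xi$. Let $d_1'$ be given by Lemma \ref{l:cut} applied to $d_1$, $Q$ and $\delta=\varepsilon^2\kappa$.

\emph{Step 3. Verification.}
For $l\ge2$ we have $p_l\le\kappa^{-1}q_l$, so for $x\in F$,
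$$\|p_1xp_l\|^2\le\kappa^{-1}\|p_1Qp_1\|\le\varepsilon^2.$$
To prove \eqref{e:goal}, suppose that $\|\sigma(e)\|>\frac12$. By \eqref{e:sum} there are $i$ and $j$ with $l(j)\in S$ and $\|\sigma(w_{ji})\|^2>\kappa$. If $l(j)\ge2$, then $\|\sigma(q_{l(j)})\|>\kappa$, and so $\sigma(d_{l(j)}')\ne0$. If $l(j)=1$, we use that $\|\sigma(z_j)\|^2>\kappa R^{-2}$. Since $z_j^*z_j$ is a tensor product of positive elements, there is a product vector $\xi$ such that $\zeta=\sigma(z_j)\xi$ satisfies $\|\zeta\|^2>\kappa R^{-2}$. This vector lies in the closed range of $\sigma(d_1)$, and \eqref{e:small} gives $\langle\sigma(Q)\zeta,\zeta\rangle<\varepsilon^2\kappa\|\zeta\|^2$. Hence $\sigma(d_1')\ne0$ by Lemma \ref{l:cut}(2).
\end{proof}

The conclusion of part (2) below, for $N=2$, is equivalent to the Global Glimm Property (cf.~\cite{TV2}).

\begin{thm}\label{t:glimm}
Let $d\in D_+$ and $N\in\N$.
\begin{itemize}
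\item[(1)] In case {\rm(U)}, if $d$ is full, then there is a full $c\in D_+$ with $c\otimes1_N\precsim d$.
\item[(2)] In case {\rm(N)}, for each $\gamma>0$ there is $c\in D_+$ with $c\otimes1_N\precsim d$ and $(d-2\gamma)_+\in I(c)$. In particular $D$ is nowhere scattered.
\end{itemize}
\end{thm}
\begin{proof}
In case (U), $d$ has infinite rank in every irreducible representation with maximal kernel. In case (N), $d$ has infinite rank in every product representation in which it is non-zero, by Lemma \ref{l:slice}(2). Apply Lemma \ref{l:cone} to the restrictions of these representations to $\her(d)$. The resulting elements $c$ generate $I(d)$, where in case (N) we use Lemma \ref{l:ideals}(2).

Put $g=1$ and $\gamma=\frac12$ in case (U), and $g=(d-\gamma)_+$ in case (N). Then $g\in I(c_1,\ldots,c_L)$ for finitely many of these elements. Let $z_{lp}\in\her(d)$ be the corresponding contractions. Apply Proposition \ref{p:sep} to $c_1,\ldots,c_L$, with $F=\{z_{lp}^*z_{l'q}\}$, $G=\{g\}$ and $\varepsilon=1/(2LN)$. We get $c_l'$ with support projections $p_l$, and $c=\sum_lc_l'$ satisfies $(g-\gamma)_+\in I(c)$.

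The matrix $(p_lz_{lp}^*z_{l'q}p_{l'})$ is within $\frac12$ of the projection $\bigoplus_lp_l\otimes1_N$ which supports it. Hence the row $w=(z_{lp}(c_l')^{1/2})_{l,p}$ satisfies $w^*w\ge\frac12\bigoplus_lc_l'\otimes1_N$. Since $ww^*\in\her(d)$, we get $c\otimes1_N\precsim d$. The last assertion of (2) follows by counting ranks.
\end{proof}

\section{An example with only one infinite factor}

The following example shows that two factors as in (U) do not give condition $(iv)$. The element $d$ is modelled on the field of Hilbert spaces of Dixmier and Douady \cite{DD} in which every section has a zero. The use of Euler classes against comparison goes back to Villadsen \cite{V}, and the class that we use is the one in the Borsuk--Ulam theorem for products of spheres (cf.~\cite{FH}).

For $\ell\in\N$ put $N=2^\ell$ and $\Gamma=(\Z/2)^{2\ell}$. Let the generators number $2j-1$ and $2j$ of $\Gamma$ act on $M_N=M_2^{\otimes\ell}$ by conjugation with the two real Pauli matrices in the $j$'th factor. The real space $W$ of self-adjoint matrices of trace zero is then the direct sum of the non-trivial characters of $\Gamma$, each occurring once. Let
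$$Y=\prod_{j=1}^{2\ell}S^{2^j},$$
where the $j$'th generator acts antipodally on the $j$'th sphere. Let $A_\ell$ be the $C^*$-algebra of equivariant continuous maps $Y\to M_N$.

\begin{lem}\label{l:BU}
Let $K$ be a non-empty compact convex invariant subset of a finite dimensional real representation $V$ of $\Gamma$. Let $k:Y\times K\to K$ and $w:Y\times K\to W\oplus W$ be continuous and equivariant. Then there is a point $(\omega,v)$ with $k(\omega,v)=v$ and $w(\omega,v)=0$.
\end{lem}
\begin{proof}
We have $H^*(Y/\Gamma;\Z/2)=(\Z/2)[x_1,\ldots,x_{2\ell}]/(x_j^{2^j+1})$. The mod 2 Euler class of the bundle associated with $W\oplus W$ is the product of the squares of all non-zero linear forms in the $x_j$. Exactly $2^{j-1}$ of these forms have $x_j$ as their last variable. So $\prod_jx_j^{2^j}$ is the leading monomial in a lexicographic order, and the class is non-zero.

Choose an invariant inner product on $V$, and extend $k$ and $w$, by the nearest point retraction onto $K$, to a large ball $V_1$ centred at $0$. Then $(v-k,w)$ is a section of the bundle with fibre $V\oplus W\oplus W$ over $(Y\times V_1)/\Gamma$. On the boundary it is homotopic to $(v,0)$ through sections without zeros. Its relative Euler class is therefore the Thom class of $V$ multiplied by the class above, which is non-zero. So the section has a zero, and there $v=k(\omega,v)\in K$.
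\end{proof}

Let $A$ be the inductive limit of the algebras $A_\ell$ under the maps $f\mapsto f\otimes1$. It is unital and nuclear, and it has no finite dimensional representations, since the irreducible representations of $A_\ell$ have dimension $2^\ell$. Let $B$ be the universal $C^*$-algebra generated by a unital copy of $\fO_2=C^*(s_1,s_2)$ and a contraction $y$ with
\begin{equation}\label{e:rel}
s_1^*yy^*s_1+s_2^*yy^*s_2\le1.
\end{equation}
Then $B$ is properly infinite, and $d=1-yy^*$ is full because $s_1^*ds_1+s_2^*ds_2\ge1$.

\begin{thm}\label{t:example}
There are no $s,t\in A\otimes B$ with $s(1\otimes d)t=1$.
\end{thm}
\begin{proof}
Otherwise there are $\ell$ and $z\in A_\ell\odot B$ with $z^*(1\otimes d)z\ge\frac12$, where the components of $z$ in $B$ are $*$-polynomials in $s_1,s_2,y$. We fix such an expression for $z$.

\emph{Step 1. A family of representations.}
Give $M_N$ the normalized Hilbert--Schmidt norm. Let $\fO_2$ act unitally on a Hilbert space $H$, and let $\xi\in H$ and $\eta\in H\otimes M_N$. The \emph{type} of $(\xi,\eta)$ is the positive functional on $\fO_2\otimes\End(\C\oplus M_N)$ given by the vector $\xi\oplus\eta$. By the GNS construction, the types of pairs of unit vectors form a compact metrizable convex set $\fT$, on which $\Gamma$ acts affinely.

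We regard elements of $H\otimes M_N$ as operators $\C^N\to H\otimes\C^N$, and put $\iota=\xi\otimes1$. Let $\omega\in Y$ and $r\in[0,1]$, and let $(\xi,\eta)$ have type $\tau\in\fT$. Let $f\in A_\ell$ act on $H\otimes M_N$ by right multiplication with the transpose of $f(\omega)$, and let $y$ act by left multiplication with $r\eta\iota^*$. We do not yet require that this operator is a contraction satisfying \eqref{e:rel}.

For $x\in\fO_2$ and $\zeta\in\{\eta,\iota\}$ we have $yx\zeta=r\eta(\iota^*x\zeta)$ and $y^*x\zeta=r\iota(\eta^*x\zeta)$. The matrices in parentheses are continuous equivariant functions of $\tau$. The transpose of $f(\omega)$ is also equivariant, because $\Gamma$ acts by real matrices. Expanding the expression for $z$, we therefore obtain
$$z\iota=ra\eta+b\iota,$$
where $a,b\in\fO_2\otimes\End(M_N)$ are norm continuous equivariant functions of $(\omega,r,\tau)$.

Put $Z=Y\times[0,R]\times\fT$, where $R>2+\sup\|a\|+\sup\|b\|$. For $p=(\omega,\lambda,\tau)\in Z$, let $r=\min(\lambda,1)$, let $a$ and $b$ be as above, and put $T=a+(\lambda-1)_+$. For $\tau'\in\fT$, the type of $(\xi',\eta')$, put
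$$\Delta(p,\tau')=\|rT\eta'+b\iota'\|^2.$$
This function is continuous and $\Gamma$-invariant, and it is affine in $\tau'$.

\emph{Step 2. Solutions for fixed coefficients.}
Let $\Omega$ be the set of $p\in Z$ for which $T$ is invertible and $\|T^{-1}b\iota\|<r$. It is open and invariant. It contains all points with $\lambda=R$ and no point with $\lambda=0$. We claim that for each $p\in\partial\Omega$ there is $\tau'\in\fT$ with $\Delta(p,\tau')=0$.

Let $p_j\to p$ with $p_j\in\Omega$, and take a limit point of the types of the pairs $(\xi_j,-T_j^{-1}b_j\iota_j)$. It is the type of a pair $(\xi',\zeta)$ with $T\zeta+b\iota'=0$ and $\|\zeta\|\le r$. If $T$ is invertible, then $\|\zeta\|=r$ because $p\notin\Omega$. Otherwise $T$ is a non-invertible limit of invertibles, so it is not left invertible and has a non-zero kernel in some representation. Taking the direct sum with that representation and adding a kernel vector to $\zeta$, we again get $\|\zeta\|=r$. Writing $\zeta=r\eta'$ with $\eta'$ a unit vector proves the claim.

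\emph{Step 3. A fixed point.}
Let $\varepsilon>0$. By Step 2, a partition of unity and averaging over $\Gamma$, there is a continuous equivariant map $h:Z\to\fT$ with $\Delta(p,h(p))<\varepsilon$ for $p\in\partial\Omega$, whose values lie in the convex hull $\fT_0$ of a finite invariant set. Using an invariant metric, put $\psi(p)=\mathrm{dist}(p,\Omega)-\mathrm{dist}(p,Z\setminus\Omega)$. Then $\psi$ vanishes exactly on $\partial\Omega$, is non-negative for $\lambda=0$, and is negative for $\lambda=R$.

Apply Lemma \ref{l:BU} with $K=[0,R]\times\fT_0$. Let $k(p)$ consist of the point of $[0,R]$ nearest to $\lambda+\psi(p)$ and of $h(p)$. Let $w(p)$ consist of the trace zero parts of the two matrices $\eta^*s_is_i^*\eta$. We get a point $p=(\omega,\lambda,\tau)$ with $\psi(p)=0$, $h(p)=\tau$ and $w(p)=0$. Letting $\varepsilon\to0$ and using compactness of $Z$, we find $p$ with $\Delta(p,\tau)=0$ and $w(p)=0$.

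At this point $\eta^*s_is_i^*\eta=\mu_i1$ with $\mu_1+\mu_2=1$. So $\eta$ is an isometry, and $y=r\eta\iota^*$ is a contraction with $\|s_i^*y\|^2\le\mu_i$. Thus \eqref{e:rel} holds, and we have a representation of $A_\ell\otimes B$. In it,
$$z\iota=-(\lambda-1)_+r\eta.$$
If $\lambda\le1$, this vector is zero. If $\lambda>1$, then $d$ acts as $1-\eta\eta^*$, which annihilates $\eta$. In both cases $(1\otimes d)z\iota=0$, contradicting $z^*(1\otimes d)z\ge\frac12$.
\end{proof}

\begin{rem}\label{r:split}
The algebra $A$ is an infinite tensor product of $2$-homogeneous $C^*$-algebras. Grouping the factors, we can write it as a tensor product of any finite number of unital $C^*$-algebras without finite dimensional representations. So no number of such factors can replace the algebra $C$ in Theorem \ref{t:unital}(2) below.
\end{rem}

\section{The main result}

We now add a third factor and extend the two hypotheses as follows.
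\begin{itemize}
\item[(U)] In addition, $C$ is unital without quasitraces, and $E=D\otimes_\beta C$ for some $C^*$-norm $\beta$.
\item[(N)] In addition, $C$ satisfies (I), $D$ or $C$ is exact, and $E=D\otimes C$.
\end{itemize}

\begin{defn}
Let $d\in E_+$. A \emph{block} for $d$ consists of $e\in D_+$, a contraction $c\in C_+$ and elements $z_1,\ldots,z_n\in E$ with the following property. For all $g_1,\ldots,g_m\in\overline{eD}$ with $\|\sum_kg_k^*g_k\|\le1$, there are contractions of the form $T_i=\sum_kg_k\otimes v_{ik}$, $v_{ik}\in C$, such that $u=\sum_{i=1}^nz_iT_i$ satisfies
$$u^*du=\Big(\sum_kg_k^*g_k\Big)\otimes c.$$
\end{defn}

\begin{lem}\label{l:blocks}
Let $d\in E_+$.
\begin{itemize}
\item[(1)] In case {\rm(N)}, $d$ lies in the closed ideal generated by the elements $e\otimes c$ of its blocks.
\item[(2)] In case {\rm(U)}, if $d$ is full, then $D$ is generated as an ideal by the elements $e$ of the blocks with $c=1$.
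\end{itemize}
\end{lem}
\begin{proof}
We first describe a construction of blocks. Suppose that $e_0\otimes c_0\precsim d$, where $c_0=1$ in case (U). Let $\theta$ be an irreducible representation of $D$ whose range contains no non-zero compact operator, and let $0<\delta<\|\theta(e_0)\|$. Let $n$ be given by Lemma \ref{l:slots} for $c_0$ and $\delta$, and put $c=f_{8\delta}(c_0)$. By (C2) there is $z\in E$ with
$$z^*dz=f_\delta(e_0)\otimes f_\delta(c_0).$$
Lemma \ref{l:cone} gives $e\ge0$ and contractions $r_1,\ldots,r_n$ in $\her((e_0-\delta)_+)$ with $\theta(e)\ne0$, $r_i^*r_ie=e$ and $r_i^*r_{i'}=0$ for $i\ne i'$. Put $z_i=z(r_i\otimes1)$. Given $g_1,\ldots,g_m$, take $v_{ik}$ from Lemma \ref{l:slots}. Since $z^*dz$ acts as the unit on the elements $r_ig_k\otimes v_{ik}$, we get
$$u^*du=\sum_iT_i^*T_i=\Big(\sum_kg_k^*g_k\Big)\otimes c.$$
In particular the $T_i$ are contractions, so we have a block.

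(1) Let $\theta\otimes\rho$ be a product representation of $D\otimes C$ which is non-zero on $d$. Lemma \ref{l:slice}(2) gives $e_0\otimes c_0\precsim d$ with $\theta(e_0)\ne0$ and $\rho(c_0)\ne0$. By Theorem \ref{t:glimm}(2) the construction applies to $\theta$, and for small $\delta$ it gives a block with $\theta(e)\otimes\rho(c)\ne0$. Now use Lemma \ref{l:ideals}(2).

(2) Let $\theta$ be an irreducible representation of $D$ with maximal kernel. It is enough to find $e_0$ with $\theta(e_0)\ne0$ and $e_0\otimes1\precsim d$. Let $\phi$ be the state of $D$ given by a unit vector $\xi\in H_\theta$, and write $1=\sum_{j=1}^My_j^*dy_j$. Choose a separable unital subalgebra $D_0\subset D$ such that all $y_j^*dy_{j'}$ lie in the closure of $D_0\odot C$.

By Glimm's lemma (Lemma 1.4.11 in \cite{BO}) there is an orthonormal sequence in $H_\theta$ whose vector states converge to $\phi$ on $D_0$. Choose $\xi_1,\ldots,\xi_M$ successively far out in this sequence, and put $\phi_{jj'}=\langle\theta(\cdot)\xi_{j'},\xi_j\rangle$. In this way we can make $(\phi_{jj'}\otimes\id)(y_j^*dy_{j'})$ as close as we wish to $\delta_{jj'}(\phi\otimes\id)(y_j^*dy_j)$. By Kadison's transitivity theorem, $\xi_j=\theta(x_j)\xi$ for some $x_j\in D$. With $y=\sum_jy_j(x_j\otimes1)$ we can therefore arrange that
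$$(\phi\otimes\id)(y^*dy)\ge\tfrac12.$$
Lemma \ref{l:slice}(1), applied to $y^*dy$ with $\delta=\frac14$, now gives the required $e_0$.
\end{proof}

\begin{pro}\label{p:diag}
Let $d_1,d_2\in E_+$, $x\in E$ and $\varepsilon>0$. In case {\rm(U)}, assume that $d_1$ and $d_2$ are full and put $h_j=1$. In case {\rm(N)}, put $h_j=(d_j-\varepsilon)_+$. Then there are $s_1,s_2\in E$ such that
$$\|s_j^*d_js_j-h_j\|<\varepsilon\quad(j=1,2),\qquad\|s_1^*xs_2\|<\varepsilon.$$
\end{pro}
\begin{proof}
We choose disjoint finite sets $S_1,S_2$, and for each $l\in S_j$ a block $(e_l,c_l,(z_{li})_i)$ for $d_j$. Repetitions are allowed. In case (N), Lemma \ref{l:blocks}(1) and (C3) allow us to do this so that
$$h_j=\sum_{l\in S_j}y_l^*(f_{\gamma_l}(e_l)\otimes c_l)y_l$$
for some $y_l\in E$ and $\gamma_l>0$. We then put $G=\{e_l\}$ and $\gamma=\frac14\min_l\gamma_l$. In case (U) we use Lemma \ref{l:blocks}(2) to arrange that $c_l=1$ and $I(e_l\mid l\in S_j)=D$, and we put $y_l=1$, $G=\{1\}$ and $\gamma=\frac12$.

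Let $\delta>0$. Approximate each of the finitely many elements
\begin{equation}\label{e:cross}
z_{li}^*x'z_{l'i'},\qquad x'\in\{d_1,d_2,x\},
\end{equation}
within $\delta$ by an element of $D\odot C$, and let $F$ be the finite set of components in $D$ which occur. Apply Proposition \ref{p:sep} to $(e_l)_{l\in S_1\cup S_2}$ with these $F$, $G$ and $\gamma$. If the tolerance in part (1) of that proposition is small enough, we get $e_l'\in\her(e_l)_+$ such that
\begin{equation}\label{e:orth}
\|T^*wT'\|\le2\delta
\end{equation}
whenever $w$ is one of the elements \eqref{e:cross}, $l\ne l'$, and $T\in\overline{e_l'D}\odot C$ and $T'\in\overline{e_{l'}'D}\odot C$ are contractions.

By Proposition \ref{p:sep}(2) and (C3) there are finitely many $g_{lk}\in\overline{e_l'D}$ such that
$$\sum_kg_{lk}^*g_{lk}=f_{\gamma_l}(e_l)\ \text{ in case (N)},\qquad\sum_{l\in S_j}\sum_kg_{lk}^*g_{lk}=1\ \text{ in case (U)}.$$
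Let $u_l=\sum_iz_{li}T_{li}$ be the element which the $l$'th block provides for $(g_{lk})_k$, and put $s_j=\sum_{l\in S_j}u_ly_l$. In both cases
$$\sum_{l\in S_j}y_l^*u_l^*d_ju_ly_l=h_j.$$
The remaining terms of $s_j^*d_js_j$, and all terms of $s_1^*xs_2$, have the form $y_l^*T_{li}^*wT_{l'i'}y_{l'}$ with $l\ne l'$ and $w$ as in \eqref{e:cross}. The number of these terms and the elements $y_l$ were fixed before $\delta$. So \eqref{e:orth} gives the result when $\delta$ is small.
\end{proof}

\begin{thm}\label{t:unital}
Let $A$, $B$, $C$ be unital $C^*$-algebras. Suppose that $A$ has no finite dimensional representations and that $B$ and $C$ have no quasitraces. Let $E=(A\otimes_\alpha B)\otimes_\beta C$ for arbitrary $C^*$-norms $\alpha$ and $\beta$. Then
\begin{itemize}
\item[(1)] $E$ is properly infinite,
\item[(2)] for every full $x\in E$ there are $s,t\in E$ with $sxt=1$,
\item[(3)] $E$ is $K_1$-injective, i.e.~the natural map $U(E)/U_0(E)\to K_1(E)$ is injective.
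\end{itemize}
\end{thm}
\begin{proof}
(1) Apply Proposition \ref{p:diag} with $d_1=d_2=x=1$ and $\varepsilon=\frac14$. The row $(s_1,s_2)$ is then left invertible, and the isometry in its polar decomposition consists of two isometries with orthogonal ranges.

(2) Apply Proposition \ref{p:diag} with $d_1=d_2=x^*x$ and $\varepsilon=1$. Then $s_1^*x^*xs_1$ is invertible.

(3) By Proposition 5.1 in \cite{BRR}, a unital properly infinite $C^*$-algebra is $K_1$-injective if any two full properly infinite projections $p$ and $q$ have homotopic full properly infinite subprojections. Apply Proposition \ref{p:diag} with $d_1=p$, $d_2=q$, $x=pq$ and $\varepsilon=\frac14$. The elements $(1-\lambda)ps_1+\lambda qs_2$, $0\le\lambda\le1$, are left invertible. Their range projections are equivalent to $1$ and form a continuous path from a subprojection of $p$ to a subprojection of $q$.
\end{proof}

Recall from \cite{KR2} that $E$ is \emph{strongly purely infinite} if for every positive matrix $(x_{ij})\in M_2(E)$ and every $\varepsilon>0$ there are $s_1,s_2\in E$ with $\|s_i^*x_{ij}s_j-\delta_{ij}x_{ii}\|<\varepsilon$ for all $i,j$.

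\begin{thm}\label{t:spi}
Let $A$ be nowhere scattered, let $B$ and $C$ satisfy {\rm(I)}, and suppose that at least two of the three algebras are exact. Then $A\otimes B\otimes C$ is strongly purely infinite. If all three are separable and nuclear, then $A\otimes B\otimes C$ absorbs $\fO_\infty$.
\end{thm}
\begin{proof}
One of $A$ and $B$ is exact, and so is one of $A\otimes B$ and $C$. Thus (N) holds, and Proposition \ref{p:diag} gives the first assertion. A separable nuclear strongly purely infinite $C^*$-algebra absorbs $\fO_\infty$, by Theorem 8.6 in \cite{KR2} and the invariance of $\fO_\infty$-absorption under stable isomorphism \cite{TW}.
\end{proof}

\begin{cor}
A unital $C^*$-algebra which contains three commuting unital subalgebras without quasitraces is properly infinite.
\end{cor}
\begin{proof}
An algebra without quasitraces has no finite dimensional representations, and the three subalgebras generate a quotient of their maximal tensor product.
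\end{proof}

\begin{cor}
The tensor product of three unital exact $C^*$-algebras without tracial states has the properties {\rm(1)--(3)} of Theorem \ref{t:unital}.
\end{cor}
\begin{proof}
By \cite{H} these algebras have no quasitraces.
\end{proof}

\begin{cor}
Let $B$ be a separable nuclear $C^*$-algebra which satisfies {\rm(I)}. Then $B\otimes B\otimes B$ absorbs $\fO_\infty$. This applies in particular if $B$ is traceless and $\mathrm{Prim}(B)$ is Hausdorff, of any dimension.
\end{cor}
\begin{proof}
Combine Theorem \ref{t:spi} with Remark \ref{r:I}.
\end{proof}

\end{document}
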